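# A Certified Minimal Representation for Snapshots of Tunnel-Coupled Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** An autoencoder trained on interference images of two tunnel-coupled Bose gases was recently found to compress each image into one number that correlates with the coupling. That finding gives neither the information lost, nor an absolute scale, nor a false-alarm rate for non-equilibrium signals. Here we obtain all three for an explicit representation, the integrated fringe amplitude. The results hold for the interacting quantum gas in any trap, with atom shot noise and arbitrary longitudinal blur. At fixed temperature, one quadrature of the amplitude retains the quantum Fisher information about the coupling up to an explicit deficit, and a coupling-independent decoder regenerates the image statistics from it. The other quadrature calibrates the ratio of coupling to temperature. The same representation turns any classifier into a finite-sample test of equilibrium that tolerates shot-to-shot parameter changes. In the classical sine–Gordon model at weak coupling, we prove that a quench from the uncoupled state violates the underlying equilibrium identity at every later time. The work is entirely analytical.

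---

Analog quantum simulators return noisy snapshots, from which the physics has to be inferred. Tunnel-coupled one-dimensional Bose gases are a standard example. Their relative phase realizes the sine–Gordon theory [1] and is read out by matter-wave interference [2,3].

Møller *et al.* [4] trained a variational autoencoder (VAE) on such data. A single latent neuron stayed active and tracked the dimensionless coupling $Q$. It also responded to frozen solitons and to a quench, although the meaning of the quench signal was left open. Later work has added symbolic interpretation of latent variables [5] and capacity bounds for factorized decoders [6]. Hamiltonian learning for this experiment requires an ansatz and yields resolution-dependent couplings [7]. Recent rigorous methods for learning and certifying Gibbs states address lattice spin systems [8,9].

Two further lines of work are close to ours. The first bounds the quantum Fisher information of Gibbs states by variances and susceptibilities [10–12], with double commutators controlling quantum corrections [13–15]. Such bounds are local in the parameter, and preserving Fisher information does not by itself make a statistic sufficient [16]. Exact quantum sufficiency is treated in Ref. [17]. The second consists of the isometric fluctuation relations of Lacoste and Gaspard [18], which have been used to infer symmetry-breaking fields [19]. The classical limit of our equilibrium law is such a relation. The phase distribution of a single Josephson junction has likewise served as a thermometer [20].

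In this work, we replace the empirical correlation of Ref. [4] by theorems about the complete measurement record. The main difficulty is that the two fringe quadratures commute neither with each other nor with the Hamiltonian. We show that one error scale controls this effect together with the detection noise. To our knowledge, the resulting decoder bound, the quantum equilibrium test and the multi-point quench formula are new.

### Model of the simulator and its readout

We consider $N$ bosons in two wells,

$$
H=\sum_{j=1,2}\int dx\Big[\psi_j^\dagger\Big(-\frac{\hbar^2\partial_x^2}{2m}+U(x)\Big)\psi_j+\frac g2\psi_j^{\dagger 2}\psi_j^2\Big]-2\hbar J S_x , \tag{1}
$$

with $S_x+iS_y=\int\psi_1^\dagger\psi_2\,dx$ and $S_z=(N_1-N_2)/2$. The trap $U$ and the repulsion $g\ge0$ are arbitrary, and $J\ge0$ is uniform. We discretize $x$ on an arbitrarily fine lattice, so the Hilbert space is finite-dimensional. No constant below depends on the lattice.

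The equilibrium state is $\rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$, and the parameter to be learned is

$$
h=2\hbar J/k_BT .
$$

For a homogeneous gas of density $n$ per well, define $\lambda_T=2\hbar^2n/(mk_BT)$ and $l_J=\sqrt{\hbar/4mJ}$. The coupling of Ref. [4] is $Q=\lambda_T/l_J$, so that $Q^2=4n\lambda_Th$.

A snapshot $\omega$ is the outcome of a measurement with positive operators $\Pi(\omega)$. It has probability density $p(\omega)=\mathrm{Tr}\,\rho\Pi(\omega)$ with respect to a reference measure $d\omega$. We require that it contain a complex number $Z=X+iY=|Z|e^{i\theta}$ with two properties.

**(R1)** In every state, $\langle X\rangle=\langle S_x\rangle$ and $\langle X^2\rangle=\langle S_x^2\rangle+v$, with a known noise variance $v$. The same holds for $Y$ and $S_y$.

**(R2)** Snapshots with $Z\neq0$ can be labelled $(\theta,\xi)$, where the *shape* $\xi$ determines $|Z|$, $d\omega=d\theta\,d\xi$, and $\Pi(\theta,\xi)=e^{-i\theta S_z}\Pi(0,\xi)e^{i\theta S_z}$.

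Changing $\theta$ at fixed $\xi$ shifts all fringes rigidly. Appendix A verifies both properties for ballistic time-of-flight imaging of the whole cloud, with $Z$ the Fourier component of the image at the fringe wave number. For detection efficiency $\epsilon$ and contrast $\gamma$,

$$
v=\frac N4\Big(\frac{2}{\epsilon\gamma^2}-1\Big), \tag{2}
$$

whatever the longitudinal resolution.

### Encoder and decoders

The encoder is the map $\omega\mapsto Z$. It has no trainable parameters. All errors are expressed through

$$
\Delta^2=v+\frac b{10}+\frac{hN}{40},\qquad b=\beta g\int\langle n_1(x)n_2(x)\rangle\,dx , \tag{3}
$$

where $n_j=\psi_j^\dagger\psi_j$. An upper bound on $b$ suffices.

We use two decoders. The first, $R$, regenerates a snapshot from $X$ alone. Fix $T$, $N$ and the trap, and let $h$ range over an interval $I$. Set $A(h)=\ln\mathrm{Tr}\,e^{-\beta H}$, and let $\hat h(X)$ maximize $hX-A(h)$ on $I$. Then $R$ draws a snapshot from $p_{\hat h(X)}$ conditioned on the given $X$. It does not use the true $h$.

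The second decoder, $K_h$, needs no knowledge of the trap or the interactions. It keeps the shape $\xi$ and redraws the global phase from the von Mises density

$$
\frac{e^{h|Z|\cos\theta}}{2\pi I_0(h|Z|)} . \tag{4}
$$

Snapshots with $Z=0$ are left unchanged.

## Results

### Compressing a snapshot into one number

Let $F_Q$ be the quantum Fisher information about $h$. It bounds the information available to any measurement followed by any encoder [21]. Let $F_X$ be the Fisher information of $X$, let $\chi=\partial_h\langle X\rangle$, and write TV for total variation distance.

**Theorem 1.** *Assume (R1), and fix $T$, $N$ and the trap. Then*

$$
F_Q-\Delta^2\le\frac{\chi^2}{\mathrm{Var}\,X}\le F_X\le F_Q . \tag{5}
$$

*Let $\Delta_*=\max_I\Delta$ and $\chi_*=\min_I\chi$. For every $h\in I$, the law $p_h^R$ obtained by encoding to $X$ and decoding with $R$ satisfies*

$$
\mathrm{TV}(p_h,p^R_h)\le\sqrt{\frac\pi2\,\frac{\Delta_*^2}{\chi_*}} . \tag{6}
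$$

Equation (5) says that no network, and no better microscope, can gain more than $\Delta^2$ in Fisher information over $X$. Equation (6) says that any decision about $h$ made from a full image can be reproduced from $X$, with success probability changed by at most the right-hand side.

The bound (6) contains no factor of the length of $I$. It also does not grow with system size when $\Delta^2$ and $\chi$ are both extensive. The susceptibility can be bounded from the data, since Lemma 1 below gives $\chi\ge\mathrm{Var}\,X-v-b/6$.

### Calibrating the latent variable

A learned latent coordinate is defined only up to reparametrization. Here the second quadrature fixes the scale.

**Theorem 2.** *Assume (R1) and $h>0$. With $V=\langle Y^2\rangle-v$ and $h_{\rm est}=\langle X\rangle/V$,*

$$
0\le1-\frac{h_{\rm est}}h\le\frac b{6V}+\frac{h^2}{12}. \tag{7}
$$

This result combines two standard tools, the Ward identity of the broken phase symmetry and the Brooks Harris inequality [13]. It yields $h$, and hence $Q$ at known $n\lambda_T$, without labels or a point-spread function. If parameters vary between shots, the pooled ratio is the $V$-weighted mean of the individual values of $h_{\rm est}$.

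### Testing equilibrium with any classifier

**Theorem 3.** *Assume (R1) and (R2). Every Gibbs state of Eq. (1) obeys*

$$
\mathrm{TV}(p,K_hp)\le\delta:=h\Delta\,\Big\langle\frac1{1+h|Z|}\Big\rangle^{1/2}. \tag{8}
$$

*For every observable $F$ that is smooth in $\theta$ and vanishes where $Z=0$,*

$$
\big|\langle\partial_\theta F\rangle-h\langle FY\rangle\big|\le h\Delta\,\langle F^2\rangle^{1/2}. \tag{9}
$$

Thus an equilibrium image is nearly indistinguishable from a copy whose fringes have been shifted according to Eq. (4).

To make this a test, fix in advance any function $f$ of the snapshot with values in $[0,1]$. It may be a thresholded VAE activation computed from the central pixels, or a classifier trained on separate data. Let $K_hf$ be its average over the redrawn phase, and define

$$
W(\omega)=f(\omega)-\max_{h\in[h_-,h_+]}K_hf(\omega).
$$

**Corollary.** *Take $M$ independent shots. Each may come from a different Gibbs state, with its own atom number, temperature and trap, provided $h\in[h_-,h_+]$ and $\Delta\le\Delta_+$. Then the sample mean $\overline W$ satisfies*

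$$
\Pr\Big[\overline W>\bar\delta+\sqrt{2\ln(1/\alpha)/M}\Big]\le\alpha, \tag{10}
$$

*where $\bar\delta=h_+\Delta_+\langle(1+h_+|Z|)^{-1}\rangle^{1/2}\le h_+\Delta_+$ and the expectation is pooled over shots.*

The construction is a conditional resampling test in the spirit of Ref. [22], and is related in idea to the stationarity test of Ref. [9]. For known $h$, the supremum of $\langle W\rangle$ over $f$ equals $\mathrm{TV}(p,K_hp)$. A distribution that passes for every $f$ therefore lies within $\delta$ of the Boltzmann form $e^{hX}\times(\text{function of }\xi)$.

To indicate magnitudes, take $n=100\,\mu{\rm m}^{-1}$, $\lambda_T=20\,\mu$m, length $100\,\mu$m, $gn\le2k_BT$ and ideal detection. Then $b\lesssim N$ and $\Delta^2\approx0.35N$. The harmonic approximation gives $\langle X\rangle\approx\frac N2(1-1/Q)$ and $\chi\approx Nn\lambda_T/Q^3$. The table lists the resulting hand estimates of the bounds, which are not themselves rigorous.

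| $Q$ | Relative information loss, $\Delta^2/\chi$ | Decoder error (6), interval ending at $Q$ | Calibration bias (7) | Test tolerance $\delta$ |
|---|---|---|---|---|
| 3 | 0.5% | 0.09 | 0.06% | 0.03 |
| 5 | 2% | 0.19 | 0.13% | 0.05 |
| 7 | 6% | 0.31 | 0.24% | 0.07 |

A contrast of $0.6$ multiplies $\Delta^2$ by about $3.5$. All entries vanish in the classical-field limit, where $n\to\infty$ at fixed $\lambda_T$, $l_J$ and $b/N$.

### Distinguishing frozen defects from quench dynamics

In Ref. [4], both fast cooling and a quench drove the latent neuron toward positive values. The equilibrium law separates these two situations. We show this in the classical sine–Gordon model, where $Z=n\int e^{i\phi}dx$.

The Gibbs weight is $e^{hX}$ times a factor invariant under $\phi\to\phi+\text{const}$. Equation (4) is then exact [18], and so is $\langle\partial_\theta F\rangle=h\langle FY\rangle$. Suppose fast cooling only changes the weights of the winding sectors. The extra factor is also invariant, so both relations and the calibration of $h$ remain exact, however many solitons are frozen in.

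A quench behaves differently. Let $\phi_q=\int\phi\,dq$, where $q$ is a compactly supported signed measure of total weight one. It can describe a single point, a blurred pixel or a combination of pixels. Choosing $F=\sin\phi_q$ gives a reading

$$
h_q=\frac{\langle\cos\phi_q\rangle}{\langle Y\sin\phi_q\rangle},
$$

which equals $h$ for every $q$ in equilibrium. With $D=2/\lambda_T$, $G(x)=q((-\infty,x])$ and the step function $\Theta$, define

$$
w(y)=\exp\Big(-D\int[G(x)-\Theta(x-y)]^2dx\Big).
$$

**Theorem 4.** *Let a homogeneous classical field on $[-L/2,L/2]$, with Neumann walls and sound speed $c$, be thermal at $J=0$ and temperature $T$. Switch on $J$ at time zero. Then at time $t$,*

$$
\lim_{L\to\infty}\lim_{J\to0}\frac{h_q}{h}=1-\frac{\int\sqrt{w(y)\,w(y+2ct)}\,dy}{\int w(y)\,dy}. \tag{11}
$$

*With $a=4ct/\lambda_T$, this limit equals*

$$
1-\Big(1+\frac a2\Big)e^{-a/2}\quad\text{for }\phi_q=\phi(0), \tag{12}
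$$

$$
1-\frac{3e^{-a/2}\,(4-e^{-a}+e^{-3a})}{8+4e^{-3a}}\quad\text{for }\phi_q=2\phi(0)-\phi(2ct). \tag{13}
$$

*The second value is strictly larger for every $t>0$.*

Hence, for each $t>0$, a long enough and weakly enough coupled system matches no classical Gibbs state, whatever coupling and temperature are fitted. At $ct=\lambda_T/4$ the two readings are $0.09h$ and $0.18h$.

Equation (12) alone would look like equilibrium with a growing effective coupling. Perturbative rephasing of this kind was studied in Ref. [23], and an apparently time-dependent coupling was reported in Ref. [4]. The second reading exposes the inconsistency. Both observables have integer coefficients, so phase-unwrapping errors, a concern in Ref. [4], cannot affect them.

## Discussion

We have shown that a one-number representation of interference snapshots is nearly optimal among all measurements and encoders at fixed temperature. A second number fixes its absolute scale, and the pair gives any classifier a rigorous false-alarm rate. Theorems 1–3 concern the quantum gas itself and do not assume a sine–Gordon reduction.

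The results have definite limits.

- Computing $Z$ requires the whole cloud, a calibrated contrast and a phase reference. The cropped phase profiles of Ref. [4] are not enough, and we do not claim that its neuron equals $X$.
- Theorem 1 holds at fixed $T$ and $N$. Only the pooled calibration and the equilibrium test cover shot-to-shot changes.
- Passing the test does not prove equilibrium, as frozen solitons show.
- Theorem 4 is classical, homogeneous and perturbative in $J$, whereas trap curvature can matter at late times [24].

We have not analyzed experimental data. Whether the measured post-quench state is thermal therefore remains open, but Eq. (10) provides a way to reject that hypothesis with controlled error.

## Appendix A: Readout and double commutators

Treat the well index of atom $k$ as a spin, so that $\mathbf S=\frac12\sum_k\boldsymbol\sigma^{(k)}$. After ballistic expansion, the transverse position of a detected atom defines a fringe phase $\theta_k$. In the far-field two-mode model, its measurement operator is

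$$
\epsilon\,[1+\gamma(\sigma_x\cos\theta_k+\sigma_y\sin\theta_k)]\,\frac{d\theta_k}{2\pi},
$$

and the atom is missed with probability $1-\epsilon$. Longitudinal expansion, blur and binning act only on the coordinate $x$. They sum to the identity when that coordinate is ignored.

Set $Z=(\epsilon\gamma)^{-1}\sum_ke^{i\theta_k}$, summed over detected atoms. Integrating the operator above against $\cos\theta_k$ gives $\epsilon\gamma\sigma_x/2$, and against $\cos^2\theta_k$ gives $\epsilon/2$. Hence $X$ has first-moment operator $S_x$ and second-moment operator $S_x^2-N/4+N/(2\epsilon\gamma^2)$. The same holds for $Y$, which proves (R1) and Eq. (2). Conjugation by $e^{-i\theta S_z}$ shifts every $\theta_k$ by $\theta$, which proves (R2).

Next define $C_O=\beta\langle[O,[H,O]]\rangle$. The double commutator is the second derivative of $e^{i\varphi O}He^{-i\varphi O}$ at $\varphi=0$. The kinetic and trap terms commute with $\mathbf S$. The interaction is

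$$
\sum_{k<l}g\,\delta(x_k-x_l)\,\frac{1+\sigma_z^{(k)}\sigma_z^{(l)}}2 .
$$

Therefore

$$
[S_x,[H,S_x]]=\sum_{k<l}g\,\delta(x_k-x_l)\big(\sigma_y^{(k)}\sigma_y^{(l)}-\sigma_z^{(k)}\sigma_z^{(l)}\big).
$$

The bracket is at most $1-\sigma_z^{(k)}\sigma_z^{(l)}$, which is twice the projector onto opposite wells. For $S_y$, replace $\sigma_y$ by $\sigma_x$ and add $2\hbar JS_x$. Thus

$$
C_{S_x}\le2b,\qquad C_{S_y}\le2b+h\langle S_x\rangle\le2b+hN/2 . \tag{A1}
$$

In both cases $v+C_O/20\le\Delta^2$.

## Appendix B: Two lemmas

Write $\Phi(O)=\int_0^1\rho^uO\rho^{1-u}du$.

**Lemma 1.** *Let $O$ be Hermitian with $\langle O\rangle=0$. Let $\mathcal O(\omega)$ be a statistic with $\int\mathcal O\,\Pi\,d\omega=O$ and $\langle\mathcal O^2\rangle=\langle O^2\rangle+v$. Define*

- *$s(\omega)=\mathrm{Tr}[\Phi(O)\Pi(\omega)]/p(\omega)$,*
- *$\chi_O=\mathrm{Tr}[\Phi(O)O]$,*
- *$F_O=\mathrm{Tr}\rho\Lambda^2$, where $\Phi(O)=\frac12(\rho\Lambda+\Lambda\rho)$.*

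*Then*

$$
\langle(s-\mathcal O)^2\rangle\le F_O-2\chi_O+\langle\mathcal O^2\rangle\le v+\frac{C_O}{20},\qquad 0\le\langle O^2\rangle-\chi_O\le\frac{C_O}{12}. \tag{B1}
$$

*Proof.* Cauchy–Schwarz gives $s^2p\le\mathrm{Tr}[\Lambda\rho\Lambda\Pi]$, so $\langle s^2\rangle\le F_O$, as in Ref. [21]. Also $\langle s\mathcal O\rangle=\chi_O$. This proves the first inequality.

In the energy basis, with populations $p_j$, set

$$
\mu_{jk}=\tfrac12(p_j+p_k)|O_{jk}|^2,\qquad u=\tfrac12\beta(E_j-E_k),\qquad\tau=\frac{\tanh u}u .
$$

Then $\Lambda_{jk}=\tau O_{jk}$, and

$$
\langle O^2\rangle=\sum\mu,\quad\chi_O=\sum\mu\tau,\quad F_O=\sum\mu\tau^2,\quad C_O=4\sum\mu u^2\tau .
$$

The middle expression in the first chain of Eq. (B1) is therefore $v+\sum\mu(1-\tau)^2$.

Put $\ell=u\coth u-1\ge0$, so that $\tau=1/(1+\ell)$. Since $(1+\ell)^2=u^2+u^2/\sinh^2u\le u^2+1$, we have $u^2\ge\ell(2+\ell)$. It follows that

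$$
\frac{(1-\tau)^2}{u^2\tau}=\frac{\ell^2}{(1+\ell)u^2}\le\frac{\ell}{(1+\ell)(2+\ell)}\le\frac15 ,
$$

which gives the bound $C_O/20$. Finally, $\ell\le u^2/3$ gives $0\le1-\tau\le u^2\tau/3$, which is the inequality of Ref. [13]. ∎

**Lemma 2.** *Let $z$ be a function of the snapshot, and let $\tilde p>0$ be integrable. Let $p'$ have the same law of $z$ as $p$, with conditional law proportional to $\tilde p$ at fixed $z$. Disintegrate $d\omega$ over $z$, and let $\|\cdot\|_z$ be the $L^2$ norm at fixed $z$. Then*

$$
\mathrm{TV}(p,p')\le\int dz\,\|\sqrt p\|_z\,\|\sqrt p-\sqrt{\tilde p}\|_z\le\|\sqrt p-\sqrt{\tilde p}\|_2 . \tag{B2}
$$

*Proof.* At fixed $z$, let $\vartheta$ be the angle between $\sqrt p$ and $\sqrt{\tilde p}$. The conditional laws have overlap $\cos\vartheta$, so their total variation distance is at most $\sin\vartheta$. The distance from $\sqrt p$ to the line through $\sqrt{\tilde p}$ is $\|\sqrt p\|_z\sin\vartheta$, and it cannot exceed $\|\sqrt p-\sqrt{\tilde p}\|_z$. Average with weight $\|\sqrt p\|_z^2$ and apply Cauchy–Schwarz. ∎

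## Appendix C: Compression and calibration

*Proof of Theorem 1.* We have $A'=\langle X\rangle$, $A''=\chi$ and $\partial_h\rho=\Phi(S_x-A')$. Apply Lemma 1 with $O=S_x-A'$ and $\mathcal O=X-A'$. Then $F_O=F_Q$, $\chi_O=\chi$ and $s=\partial_h\ln p_h$. Consequently

$$
F_Q-\Delta^2\le2\chi-\mathrm{Var}X\le\frac{\chi^2}{\mathrm{Var}X}.
$$

The classical and quantum Cramér–Rao inequalities complete Eq. (5).

For Eq. (6), let $e_t=\partial_t\ln p_t-X+A'(t)$. Lemma 1 gives $\int e_t^2p_t\,d\omega\le\Delta_*^2$ for all $t\in I$. Since $\rho$ has full rank, $p_t(\omega)$ is positive and smooth in $t$. Define

$$
r_t=p_t\,e^{-tX+A(t)},\qquad\tilde p=e^{hX-A(h)}\,r_{\hat h(X)} .
$$

At fixed $X$, $\tilde p$ is proportional to $p_{\hat h(X)}$, which is the decoder $R$. Integrating $\partial_t\sqrt{r_t}=\frac12e_t\sqrt{r_t}$ yields

$$
\sqrt{\tilde p}-\sqrt{p_h}=\frac12\int_h^{\hat h(X)}e_t\sqrt{p_t}\;e^{[(h-t)X-A(h)+A(t)]/2}\,dt .
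$$

The function $tX-A(t)$ is concave, with its maximum on $I$ at $\hat h(X)$. For $t$ between $h$ and $\hat h(X)$, this implies $(h-t)X\le(h-t)A'(t)$. The exponent is then at most

$$
-\tfrac12\big[A(h)-A(t)-(h-t)A'(t)\big]\le-\tfrac14\chi_*(t-h)^2 .
$$

By Minkowski's integral inequality, the $L^2$ norm of $\sqrt{\tilde p}-\sqrt{p_h}$ on the event $\hat h>h$ is at most

$$
\frac{\Delta_*}2\int_0^\infty e^{-\chi_*u^2/4}du=\frac{\Delta_*}2\sqrt{\frac\pi{\chi_*}} .
$$

The same bound holds on the disjoint event $\hat h<h$. Adding the squares and applying Lemma 2 with $z=X$ gives Eq. (6). ∎

*Proof of Theorem 2.* Only the tunnelling term fails to commute with $S_z$. Hence $\langle S_y\rangle=0$ and

$$
i[S_z,\rho]=-h\,\Phi(S_y). \tag{C1}
$$

Taking the trace against $S_y$ gives $\langle X\rangle=h\chi_{S_y}$. Equations (B1) and (A1) now imply

$$
0\le V-\frac{\langle X\rangle}h\le\frac b6+\frac{h\langle X\rangle}{12}.
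$$

Use $\langle X\rangle\le hV$ in the last term and divide by $V$. ∎

## Appendix D: Equilibrium test

*Proof of Theorem 3.* The case $h=0$ follows from rotation invariance, so let $h>0$. Put $\kappa=h|Z|$. By (R2) and Eq. (C1), $\partial_\theta\ln p=-hs$, with $s$ from Lemma 1 for $O=S_y$. Therefore

$$
e:=\partial_\theta\ln p+\kappa\sin\theta=-h(s-Y),\qquad\langle e^2\rangle\le h^2\Delta^2 . \tag{D1}
$$

Integration by parts gives $\langle\partial_\theta F\rangle-h\langle FY\rangle=-\langle Fe\rangle$, and Eq. (9) follows.

For Eq. (8) we need a Hardy inequality for the weight $\varpi=e^{\kappa\cos\theta}$. Let $\eta$ be smooth with $\eta(0)=0$, and set $\zeta=\frac12\cot\frac\theta2+\frac\kappa4\sin\theta$. Direct calculation gives

$$
\kappa\zeta\sin\theta-\zeta'-\zeta^2=\frac{1+\kappa}4+\frac{3\kappa^2}{16}\sin^2\theta .
$$

Expand $\int_0^\pi(\eta'-\zeta\eta)^2\varpi\,d\theta\ge0$ and integrate the cross term by parts. The boundary terms vanish because $\zeta(\pi)=0$ and $\eta(0)=0$. The same argument applies on $(-\pi,0)$, so

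$$
\int_{-\pi}^\pi\eta^2\varpi\,d\theta\le\frac4{1+\kappa}\int_{-\pi}^\pi\eta'^2\varpi\,d\theta .
$$

At fixed $\xi$, take $\tilde p=p(0,\xi)\,\varpi(\theta)/\varpi(0)$ and $\eta=(\sqrt p-\sqrt{\tilde p})/\sqrt\varpi$. Then $\eta(0)=0$ and $\eta'^2\varpi=e^2p/4$, which gives

$$
\|\sqrt p-\sqrt{\tilde p}\|_\xi^2\le\frac1{1+\kappa}\int e^2p\,d\theta .
$$

The first inequality of Lemma 2 with $z=\xi$, followed by Cauchy–Schwarz, yields

$$
\mathrm{TV}(p,K_hp)\le\langle(1+\kappa)^{-1}\rangle^{1/2}\langle e^2\rangle^{1/2}\le\delta. \qquad ∎
$$

*Proof of the Corollary.* For a shot with parameter $h$, Eq. (8) gives $\langle W\rangle\le\langle f-K_hf\rangle\le\delta$. The function $h^2/(1+h|Z|)$ increases with $h$, and the square root is concave. Hence $\langle\overline W\rangle\le\bar\delta$. Since $W\in[-1,1]$, Hoeffding's inequality [25] bounds the probability of an excess $u$ by $e^{-Mu^2/2}$. ∎

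## Appendix E: Quench from the uncoupled state

*Proof of Theorem 4.* The field obeys $\partial_t^2\phi=c^2\partial_x^2\phi-(c/l_J)^2\sin\phi$. Let $\phi^0$ be the free evolution of the initial data, which is stationary. At each time its global phase is uniform, and $\partial_x\phi^0$ and $\partial_t\phi^0/c$ are independent white noises of intensity $2D$.

The nonlinearity is bounded and Lipschitz, so Duhamel's formula has a unique solution, with $|\phi-\phi^0|\le(ct/l_J)^2/2$. Take $L$ large enough that all points within $2ct$ of the support of $q$ lie inside the box. Then, with a remainder uniform in the initial data,

$$
\phi_q(t)-\phi^0_q(t)=-\frac1{2l_J^2}\int_0^{ct}ds\int dy\,[G(y+s)-G(y-s)]\sin\phi^0(y,t-s/c)+O(J^2).
$$

D'Alembert's formula expresses $\phi^0(y,t-s/c)$ as $\frac12[\phi^0(y-s,t)+\phi^0(y+s,t)]$ plus an independent Gaussian of variance $Ds$. Write $\Theta_\pm=\Theta(x-y\mp s)$. We have

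$$
\Big(G-\frac{\Theta_++\Theta_-}2\Big)^2+\frac{(\Theta_+-\Theta_-)^2}4=\frac{(G-\Theta_+)^2+(G-\Theta_-)^2}2 .
$$

Multiplied by $D$ and integrated over $x$, the second term on the left equals $Ds/2$, which is the contribution of the independent Gaussian. Averaging over the noises and the global phase therefore gives

$$
\langle\sin\phi^0_q(t)\,\sin\phi^0(y,t-s/c)\rangle=\tfrac12P_s(y),\qquad P_s(y)=\sqrt{w(y-s)\,w(y+s)} .
$$

Since $(\ln w)'=-D(2G-1)$, we have $\partial_sP_s=-D[G(y+s)-G(y-s)]P_s$. The $s$ integral is thus a total derivative. Using $\langle\cos\phi_q^0\rangle=0$ and $1/(4Dl_J^2)=nh/2$,

$$
\langle\cos\phi_q\rangle=\frac{nh}2\int(P_0-P_{ct})\,dy+O(J^2),\qquad\langle Y\sin\phi_q\rangle=\frac n2\int_{-L/2}^{L/2}w\,dy+O(J).
$$

Taking the two limits proves Eq. (11).

Now measure lengths in units of $1/D$, so that $2ct=a$. For a single point, $w=e^{-|y|}$, and Eq. (12) follows. For the pair, $w$ is proportional to $e^y$, $e^{-3y}$ and $e^{-2a-y}$ on $y<0$, $0<y<a$ and $y>a$, respectively. With $z=e^{-a}$,

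$$
\int w\,dy\propto\frac{4+2z^3}3,\qquad\int\sqrt{w(y)w(y+a)}\,dy\propto e^{-a/2}\Big[1+(1-z)+\frac{z-z^3}2+z^3\Big],
$$

with the same constant in both. The four terms come from the intervals separated by $-a$, $0$ and $a$. This gives Eq. (13).

The value (13) exceeds (12) exactly when

$$
k(a)=4a+2az^3-4+3z+z^3>0 .
$$

We have $k(0)=0$. Using $1-z\ge az$ and $1-z^3\ge3az^3$,

$$
k'(a)=3(1-z)+(1-z^3)-6az^3\ge3a(z-z^3)>0
$$

for all $a>0$. ∎
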